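\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\newcommand{\charge}{\operatorname{charge}}
\newcommand{\ol}{\overline}
\newcommand{\bH}{\overline{H}}
\newcommand{\es}{\varnothing}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\title[Crystal energy via charge for rows and columns]{Crystal energy functions via the charge: rows in all nonexceptional types, rows and columns in types $A$ and $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lenart and Schilling proved that the energy on a tensor product of single column Kirillov--Reshetikhin crystals of type $A$ or $C$ is the negative of a charge statistic, and asked for a charge for single rows of types $B$, $C$ and $D$. We construct such a charge in every nonexceptional affine type and every rank. In types $A$ and $C$ we extend their theorem to tensor products containing both columns and rows. We also show that the direct extension to arbitrary rectangles is false.
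\end{abstract}

\maketitle

\section{Introduction}

The energy function $D$ grades a tensor product of Kirillov--Reshetikhin (KR) crystals $B^{r,s}$, and its generating functions are the one-dimensional configuration sums. Its definition moves every tensor factor through the others by combinatorial $R$-matrices. A charge formula replaces this by something much simpler: the letters are arranged by a greedy rule, and the descents are counted with their arm lengths.

The original charge is due to Lascoux and Sch\"utzenberger \cite{LaSc}. Nakayashiki and Yamada \cite{NY} identified it with the type $A$ energy, for products of rows and for products of columns. Lenart \cite{Le} defined a charge for type $C$ columns, and Lenart and Schilling \cite{LS} proved that $D=-\charge$ on $B^{r_1,1}\otimes\cdots\otimes B^{r_M,1}$ in types $A_{n-1}^{(1)}$ and $C_n^{(1)}$ when $r_1\ge\cdots\ge r_M$. For columns, the energy has since been expressed in the quantum alcove model in all untwisted types \cite{LNSSS}, and this model has been matched with tableaux in types $B$ and $D$ \cite{BLS}.

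These models do not cover the rows $B^{1,s}$. The problem of finding a charge for rows of types $B$, $C$ and $D$ is raised in \cite[Section 7.2]{LS}, where a conjectural approach for large rank is outlined. The $R$-matrices for rows are given by insertion algorithms \cite{HKOT1,HKOT2}. For two rows of equal length there are closed formulas for the local energy \cite{KKM,Han}. For rows of different lengths, the energy can be obtained through splitting maps, which use $R$-matrices \cite{Sh2,CKL}, or through the recursive bijection with rigged configurations \cite{OSSc}. To our knowledge, no charge was known for them outside type $A$.

Our main result is the following. The energy $D$ is defined in Section~\ref{s.energy} and the charge in Section~\ref{s.charge}.

\begin{theorem}\label{main}
Let $s_1\ge\cdots\ge s_N\ge1$. The identity
\[
D(b)=-\charge(b)
\]
holds for all $b\in B$ in each of the following cases.
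\begin{enumerate}
\item[(a)] $B=B^{1,s_1}\otimes\cdots\otimes B^{1,s_N}$, in any of the types $A_{n-1}^{(1)}$, $B_n^{(1)}$, $C_n^{(1)}$, $D_n^{(1)}$, $A_{2n-1}^{(2)}$, $A_{2n}^{(2)}$, $D_{n+1}^{(2)}$.
\item[(b)] $B=B^{r_1,1}\otimes\cdots\otimes B^{r_M,1}\otimes B^{1,s_1}\otimes\cdots\otimes B^{1,s_N}$ with $r_1\ge\cdots\ge r_M$, in type $A_{n-1}^{(1)}$ or $C_n^{(1)}$.
\end{enumerate}
\end{theorem}

Part (a) answers the question of \cite{LS} with no condition on the rank, for all crystal elements, perfect or not. The charge is computed in $O(n\sum s_j)$ steps. The case $N=0$ of part (b) is the theorem of Lenart and Schilling, which we use in the proof of (b). Up to the order of the factors, (b) covers every tensor product of rows and columns in types $A$ and $C$. One would like to allow all rectangles, but Proposition~\ref{p.rect} shows that the energy is then no longer a sum of charges of subwords, even in type $A$.

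Our algorithm is that of Lascoux and Sch\"utzenberger, run on a larger alphabet. A pair $k,\ol k$ in a row is replaced by two new letters, placed half a step further along the alphabet. At a fork of the Dynkin diagram, the replacement is postponed until the greedy rule meets a tie.

The proof does not use the Demazure arrows of \cite{LS}. We write the energy as a sum of maxima of descent numbers over systems of disjoint subwords, and then show that the greedy rule attains all these maxima at once. Some ingredients have precedents. Formula \eqref{e.sum} uses the carriers of box-ball systems, cf.\ \cite{Sa}, and maxima over disjoint subwords occur for type $A$ box-ball systems in \cite{LLPS}. In type $C$, our split rows are a reformulation of the virtual crystals of Okado, Schilling and Shimozono \cite{OSS2}.

Section~\ref{s.energy} recalls the crystals and the energy, and Section~\ref{s.charge} defines the charge. Parts (a) and (b) are proved in Sections~\ref{s.rows} and~\ref{s.AC}. Section~\ref{s.open} contains the counterexample for rectangles and the questions left open.

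\section{Crystals and energy function}\label{s.energy}

\subsection{Crystal generalities}
We use the tensor product convention of \cite{LS}: $e_i$ acts on the left factor of $x\otimes y$ if $\ve_i(x)>\vp_i(y)$, and on the right factor otherwise. We number factors from left to right. The signature rule gives:
\begin{equation}\label{e.sign}
\begin{aligned}
&\text{if $e_i$ acts on $b_j$ in $\cdots\otimes b_j\otimes b_{j+1}\otimes\cdots$, then $\ve_i(b_j)>\vp_i(b_{j+1})$;}\\
&\text{if $f_i$ acts on $b_j$ in $\cdots\otimes b_{j-1}\otimes b_j\otimes\cdots$, then $\vp_i(b_j)>\ve_i(b_{j-1})$.}
\end{aligned}
\end{equation}

The following facts can be found in \cite[Section 2]{OSS1}. Tensor products of KR crystals are connected. For two such products $X,Y$ there is a unique isomorphism $\sigma\colon X\otimes Y\to Y\otimes X$, which is the identity if $X=Y$. We write $\bH=-H$ for the negative of the local energy. It vanishes on the tensor product of the generators. It increases (resp.\ decreases) by $1$ under $e_0$ if $e_0$ acts on the left (resp.\ right) factor of both $x\otimes y$ and $\sigma(x\otimes y)$, and is unchanged by all other arrows. It is invariant under $\sigma$ and under isomorphisms of either argument. Moreover,
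\begin{equation}\label{e.add}
\bH(x'\otimes x,y)=\bH(x,y)+\bH(x',\tilde y),\qquad
\bH(x,y\otimes y')=\bH(x,y)+\bH(\tilde x,y'),
\end{equation}
where $\sigma(x\otimes y)=\tilde y\otimes\tilde x$.

In type $A$, the map $\sigma$ on $B^{r,s}\otimes B^{r',s'}$ is characterized by preserving the product of the two tableaux in the plactic monoid. The value of $\bH$ is the number of cells of this product below row $\max(r,r')$ \cite{Sh1}.

\subsection{Row crystals}
In type $A_{n-1}^{(1)}$, an element of $B^{1,s}$ is a multiset of $s$ letters from $1,\dots,n$, and $e_i$ changes one letter $i+1$ into $i$, modulo $n$. In the other types, each end of the Dynkin diagram is a fork, a short node or a long node:
\[
\begin{array}{c|cccccc}
&B_n^{(1)}&C_n^{(1)}&D_n^{(1)}&A_{2n-1}^{(2)}&A_{2n}^{(2)}&D_{n+1}^{(2)}\\ \hline
\text{$0$-end}&\text{fork}&\text{long}&\text{fork}&\text{fork}&\text{short}&\text{short}\\
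\text{$n$-end}&\text{short}&\text{long}&\text{fork}&\text{long}&\text{long}&\text{short}
\end{array}
\]
Put $\kappa=2$ if the $0$-end is short, and $\kappa=1$ in all other cases, including type $A$.

We recall $B^{1,s}$ from \cite[Section 2]{OSS2}. An element is a multiset of letters $k,\ol k$ ($1\le k\le n$), with multiplicities $x_k,\ol x_k$. If the $n$-end is short, it may also contain one letter $0$. If the $n$-end is a fork, then $x_n\ol x_n=0$. The number $m$ of letters equals $s$ if the $0$-end is a fork. Otherwise $m\le s$, with $s-m$ even if the $0$-end is long.

For $1\le i<n$, the operator $e_i$ changes an $i+1$ into $i$ if $x_{i+1}>\ol x_{i+1}$, and an $\ol i$ into $\ol{i+1}$ otherwise. We have
\begin{equation}\label{e.eps}
\ve_i=\ol x_i+(x_{i+1}-\ol x_{i+1})_+,\qquad \vp_i=x_i+(\ol x_{i+1}-x_{i+1})_+ .
\end{equation}
The remaining operators are as follows. Each is undefined if the result is not in $B^{1,s}$.
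\begin{itemize}
\item At a fork, $e_0$ is $e_1$ conjugated by $1\leftrightarrow\ol1$, and $e_n$ is $e_{n-1}$ conjugated by $n\leftrightarrow\ol n$.
\item A short $e_n$ changes $0$ into $n$ if $0$ occurs, and an $\ol n$ into $0$ otherwise. A long $e_n$ changes an $\ol n$ into $n$.
\item A short $e_0$ deletes a $1$ if $x_1>\ol x_1$, and adds a $\ol1$ otherwise. A long $e_0$ performs this step twice.
\end{itemize}
The generator of $B^{1,s}$ is the row $1^s$.

\subsection{The $D$ function}
For a single factor, put $d(b)=-\kappa(s-m)/2$ if $b\in B^{1,s}$ has $m$ letters, and $d(b)=0$ for type $C$ columns and in type $A$. For $b=b_1\otimes\cdots\otimes b_N$, let $\tilde b_j$ be the factor obtained by moving $b_j$ to the left end with $\sigma$. The \emph{energy} is given by
\begin{equation}\label{e.D}
-D(b)=\sum_{j=1}^N\Bigl(\bH(b_1\otimes\cdots\otimes b_{j-1},\,b_j)-d(\tilde b_j)\Bigr).
\end{equation}
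This is the left energy of \cite{LS}, together with the usual term for factors that are classically reducible.

\section{The charge construction}\label{s.charge}

\subsection{Split rows}
In type $A$ the alphabet is $1<\cdots<n$. In the other types we enlarge the alphabet to
\[
1<1'<2<2'<\cdots<(n-1)'<n<0<\ol n<\ol{(n-1)'}<\cdots<\ol2<\ol{1'}<\ol1,
\]
together with a letter $\es$. The primed letters, $0$ and $\es$ are called \emph{odd}, and all others \emph{even}. We place the letters in this order on a circle of length $1$, with $\es$ between $\ol1$ and $1$.

If the $0$-end is a fork, we omit $\es$ and put $1$ and $\ol1$ at the same point. If the $n$-end is a fork, we omit $0$ and put $n$ and $\ol n$ at the same point. Two different letters at the same point are \emph{twins}. Their upper and lower neighbors on the circle are denoted by $\top$ and $\bot$. Thus $(\top,\bot)=(1',\ol{1'})$ for the twins $1,\ol1$, and $(\top,\bot)=(\ol{(n-1)'},(n-1)')$ for the twins $n,\ol n$.

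The \emph{split form} of $b\in B^{1,s}$ is obtained by replacing, for every $k$, all $\min(x_k,\ol x_k)$ pairs $k,\ol k$ by $k',\ol{k'}$, and adding $s-m$ letters $\es$. Here $n'=\ol{n'}=0$. There are two exceptions. If the $0$-end is a fork, the pairs $1,\ol1$ are kept. If the $n$-end is a fork, the pairs $n-1,\ol{n-1}$ are replaced by $n,\ol n$. A split form has $s$ letters and contains no $\top$ or $\bot$. In type $A$, a row is its own split form.

The \emph{descent weight} $h(x,y)$ is $1$ if $x>y$ or if $x=y$ is odd, and $0$ otherwise, with these exceptions:
\begin{gather*}
h(n,\ol n)=1\ \text{ if $n,\ol n$ are twins},\qquad h(\ol1,1)=2\ \text{ if $1,\ol1$ are twins},\\
h(x,\es)=h(\es,x)=\tfrac12\ \text{ for $x\ne\es$}.
\end{gather*}
Let $\delta(x,y)$ be the length of the shortest walk from $x$ to $y$ along the circle in the decreasing direction. A walk of length $0$ is allowed only if $x=y$ is odd or $x,y$ are twins. In particular, $\delta(x,x)=1$ for even $x$.

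Cut the circle at $\es$, or at the twins $1,\ol1$, or in type $A$ between $n$ and $1$. Let $p(x)\in[0,1]$ be the resulting coordinate, with $p(1)=0$ and $p(\ol1)=1$ for twins, and set $p(\es)=\frac12$. Directly from the definitions,
\begin{equation}\label{e.delta}
h(x,y)=1-\delta(x,y)+p(x)-p(y).
\end{equation}

\subsection{The charge for rows}
Let $b=b_1\otimes\cdots\otimes b_N$ be as in Theorem~\ref{main}(a), with the rows in split form. Let $s'$ be the partition conjugate to $(s_1,\dots,s_N)$, and put $c_0(k)=1$ for all $k$.

\begin{algorithm}\label{a.rows}
For $k=1,\dots,s_1$, and for each $k$ for $j=1,\dots,s'_k$, do the following.
\begin{itemize}
\item Find the letter $y$ remaining in $b_j$ for which $\delta(c_{j-1}(k),y)$ is least. Remove one copy of it and put $c_j(k)=y$.
\item If two different letters tie, they are twins. In that case remove one copy of each, add a letter $\bot$ to $b_j$, and put $c_j(k)=\top$.
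\end{itemize}
\end{algorithm}

We call $c_0(k),c_1(k),\dots$ the $k$-th \emph{greedy strand}, and define
\begin{equation}\label{e.charge}
\charge(b)=\kappa\sum_{k=1}^{s_1}\sum_{j=1}^{s'_k}(s'_k-j+1)\,h\bigl(c_{j-1}(k),c_j(k)\bigr).
\end{equation}
The factor $s'_k-j+1$ is the arm length of the cell containing $c_{j-1}(k)$. In type $A$, the strands are the standard subwords of Lascoux and Sch\"utzenberger, and \eqref{e.charge} is usually called cocharge.

\begin{example}
In type $D_4^{(1)}$, let $b=4\,\ol3\,\ol3\otimes 3\,\ol3\,\ol1\otimes2\,\ol2\otimes2$. The split rows are $\{4,\ol3,\ol3\}$, $\{4,\ol4,\ol1\}$, $\{2',\ol{2'}\}$, $\{2\}$. The first strand meets a tie in $b_2$, and the strands are
\[
1,\ol3,\ol{3'},2',2;\qquad 1,\ol3,3',\ol{2'};\qquad 1,4,\ol1 .
\]
Hence $\charge(b)=(3+2+1)+2+0=8$.
\end{example}

\subsection{The charge for columns and rows}
Let $a\otimes b_1\otimes\cdots\otimes b_N$ be as in Theorem~\ref{main}(b), where $a=a_1\otimes\cdots\otimes a_M$ consists of the columns. We attach to $a$ a sequence $\hat a$ of type $A$ columns. In type $A$ we take $\hat a=a$.

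In type $C$, let $a_j^La_j^R$ be the split Kashiwara--Nakashima column \cite[Section 2.2]{LS}. For a subset $C$ of $\{1<\cdots<n<\ol n<\cdots<\ol1\}$, put $C^\vee=\{x:\ol x\notin C\}$. We take
\[
\hat a=(a_1^L)^\vee\otimes a_1^R\otimes\cdots\otimes(a_M^L)^\vee\otimes a_M^R .
\]

\begin{algorithm}\label{a.cols}
For $k=1,\dots,s_1$, start the $k$-th strand at the letter $1$ and pass it through the columns of $\hat a$ from left to right. A strand at $x$ passes a column $C$ by moving to the first entry $y$ of $C$ in the increasing circular order starting at $x$. If $y\ne x$, the letters from $x$ up to, but not including, $y$ are added to $C$. The move is a descent if $x>y$.
\end{algorithm}

Let $w_k$ be the number of descents of the $k$-th strand, and let $c_0(k)$ be its last letter. Run Algorithm~\ref{a.rows} with these starting letters, and define
\begin{equation}\label{e.mixed}
\begin{split}
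\charge(a\otimes b_1\otimes\cdots\otimes b_N)={}&\charge(a)+\sum_ks'_kw_k\\
&+\sum_{k}\sum_{j=1}^{s'_k}(s'_k-j+1)\,h\bigl(c_{j-1}(k),c_j(k)\bigr).
\end{split}
\end{equation}
Here $\charge(a)$ is the charge for columns \cite[Section 3]{LS}.

\section{Energy and charge for rows}\label{s.rows}

\subsection{Systems of strands}
Let $U,V\in B^{1,s}$, and let $y$ belong to a possibly empty tensor product of KR crystals. Put $F(U\otimes y\otimes V)=\bH(U\otimes y,V)$.

\begin{lemma}\label{l.F}
The function $F$ increases by $1$ when $e_0$ acts on $U$, decreases by $1$ when $e_0$ acts on $V$, and is unchanged by all other arrows. Moreover, $F(U\otimes y\otimes V)=\bH(U,y\otimes V)$.
\end{lemma}

\begin{proof}
Write $\sigma(y\otimes V)=\tilde V\otimes\tilde y$. Since $\sigma$ is the identity on $B^{1,s}\otimes B^{1,s}$, it sends $(U\otimes y)\otimes V$ to $U\otimes(\tilde V\otimes\tilde y)$. Thus $e_0$ acts on the left in both elements exactly when it acts on $U$, and on the right in both exactly when it acts on $V$. Finally, \eqref{e.add} gives
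\[
\bH(U,y\otimes V)=\bH(U,\tilde V)+\bH(\tilde V,\tilde y)=\bH(U\otimes y,V).\qedhere
\]
\end{proof}

Let $b_0,\dots,b_N$ be multisets of letters, each of size at least $s$, with $|b_0|=|b_N|=s$. A \emph{system} consists of $s$ \emph{strands} $(z_0,\dots,z_N)$ with $z_j\in b_j$, such that no copy of a letter is used twice. Its \emph{value} is the sum of $h(z_{j-1},z_j)$ over all steps of all strands. Let $\Phi(b_0,\dots,b_N)$ be the largest value of a system. Rows are always taken in split form.

It is convenient to move the point at which the circle is cut. Define $\chi$ as follows, with $\chi=0$ on all letters not listed:
\begin{itemize}
\item $\chi(n)=1$ in type $A$;
\item $\chi(\ol1)=\chi(\ol{1'})=\chi(\ol2)=1$ if the $0$-end is a fork;
\item $\chi(\ol1)=1$ and $\chi(\es)=\frac12$ otherwise.
\end{itemize}
Extend $\chi$ additively to multisets, and put $h^\chi(x,y)=h(x,y)-\chi(x)+\chi(y)$. For every system,
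\begin{equation}\label{e.twist}
(\text{value for }h)=(\text{value for }h^\chi)+\chi(b_0)-\chi(b_N).
\end{equation}

\begin{proposition}\label{p.max}
If $b_0,b_N\in B^{1,s}$ and $b_1,\dots,b_{N-1}$ are rows of length at least $s$, then $F(b_0\otimes\cdots\otimes b_N)=\kappa\,\Phi(b_0,\dots,b_N)$.
\end{proposition}

\begin{proof}
Both sides vanish when all letters are $1$. By connectedness, it suffices to show that $\kappa\Phi$ changes under each $e_i$ as $F$ does in Lemma~\ref{l.F}.

Fix $i$. We use the weight $h^\chi$ if $i=0$, or if $i=1$ and the $0$-end is a fork. Otherwise we use $h$. On a single row, $e_0$ increases $\chi$ by $1/\kappa$, and at a fork $e_1$ preserves $\chi$. By \eqref{e.twist}, we must therefore show that the largest value for the chosen weight is invariant under $e_i$. We show that it does not decrease under $e_i$. The argument for $f_i$ is obtained by exchanging $\ve_i$ with $\vp_i$ and incoming with outgoing steps, and the two statements together give invariance.

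We attach to $i$ one or two sets of letters, called \emph{zones}, listed in increasing circular order:
\begin{itemize}
\item $\{i,i+1\}$ modulo $n$ in type $A$;
\item $\{\ol2,\ol1,1,2\}$ or $\{n-1,n,\ol n,\ol{n-1}\}$ if $i$ is one of the two end nodes of the corresponding fork;
\item $\{\ol1,\es,1\}$ or $\{n,0,\ol n\}$ if $i=0$ or $i=n$ is short or long;
\item $\{i,i',i+1\}$ and $\{\ol{i+1},\ol{i'},\ol i\}$ for all other $i$.
\end{itemize}
By the formulas of Section~\ref{s.energy}, $e_i$ changes a split row only inside the zones, and it preserves the number of letters in each zone.

The weight of a step between a letter of a zone and a letter outside that zone does not depend on the former letter. A step within a zone has weight $0$ or $1$, and we call it a \emph{link} if its weight is $1$. Suppose that $e_i$ acts on $b_j$, and take an optimal system. It suffices to reassign the zone letters of $e_ib_j$ to the strands without losing links.

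\emph{Case 1: zones with at most three letters.} Fix a zone, and let $y_-,y_\circ,y_+$ be the multiplicities of its lower, middle and upper letter in a split row. Let $\ol y_-,\ol y_\circ,\ol y_+$ be those of the other zone. For a short or long end node take $\ol y=y$, and in type $A$ take $y_\circ=0$ and $\ol y=0$. Put $\gamma=2$ for a long end node and $\gamma=1$ otherwise. From \eqref{e.eps} and the description of the end nodes,
\begin{gather*}
\gamma\ve_i=y_++y_\circ+\ol y_+,\qquad \gamma\vp_i=y_-+y_\circ+\ol y_-,\\
y_\circ=\ol y_\circ,\qquad y_-\ol y_+=y_+\ol y_-=0 .
\end{gather*}
With $A=y_-+y_\circ+y_+$ and $\ol A=\ol y_-+\ol y_\circ+\ol y_+$, it follows that
\begin{equation}\label{e.zone}
\begin{gathered}
y_++y_\circ=\min(A,\gamma\ve_i),\qquad y_-+y_\circ=\min(A,\gamma\vp_i),\\
y_\circ=\min(A,\ol A,\gamma\ve_i,\gamma\vp_i).
\end{gathered}
\end{equation}
A link goes from an upper or middle letter to a middle or lower letter.

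Consider the at most $A$ strands that use this zone in $b_j$. Suppose that $u$ of them leave $b_j$ by a link, $v$ enter it by a link, and $t$ do both. By \eqref{e.zone} and \eqref{e.sign},
\[
u\le\gamma\vp_i(b_{j+1})\le\gamma\ve_i(e_ib_j),\qquad
v\le\gamma\vp_i(b_j)\le\gamma\vp_i(e_ib_j),\qquad t\le\ol A,
\]
where $u=0$ if $j=N$. Since $A$ and $\ol A$ are unchanged, \eqref{e.zone} shows that the multiplicities in $e_ib_j$ satisfy
\[
u\le y_++y_\circ,\qquad v\le y_-+y_\circ,\qquad t\le y_\circ .
\]
These are Hall's conditions for assigning distinct letters of the zone in $e_ib_j$ to the strands so that all links are kept.

\emph{Case 2: forks.} Label the upper letter of the zone by $11$, the lower one by $00$, and the twins by $10$ and $01$, where $10$ is the twin on which $e_i$ is defined in $B^{1,1}$. For a split row, $\ve_i$ counts the letters with first bit $1$, and $\vp_i$ counts those with first bit $0$. A split row never contains both $00$ and $11$. Its letters in the zone are therefore determined by their number and by the number of ones in each bit. The operator $e_i$ lowers the count for the first bit by one and keeps the count for the second. A step is a link exactly when some bit goes from $1$ to $0$.

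At most $\vp_i(b_{j+1})<\ve_i(b_j)$ links leaving $b_j$ have their first bit going from $1$ to $0$. So some letter of $b_j$ with first bit $1$ is not the start of such a link. Change that bit to $0$. No link is lost.

To reach the split form of $e_ib_j$, it remains to replace pairs $00,11$ by $01,10$. No link leaves $00$ and none enters $11$. A link entering $00$ survives for at least one of $01,10$, and so does a link leaving $11$. This settles the case where at most one letter of the pair is used. If both are used, choose the new letter of the strand through $00$ so as to keep its incoming link, if it has one, and give the other new letter to the other strand. If the outgoing link is lost, exchange the parts of the two strands after $b_j$, which restores it.
\end{proof}

Taking $N=1$ gives $\bH(1^s,V)=\kappa\sum_{x\in V}h(1,x)=-d(V)$. By \eqref{e.add}, the term of \eqref{e.D} belonging to a row $b_j\in B^{1,s_j}$ is therefore $F(1^{s_j}\otimes b_1\otimes\cdots\otimes b_j)$. For a product of rows we obtain
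\begin{equation}\label{e.sum}
-D(b)=\sum_{j=1}^NF(1^{s_j}\otimes b_1\otimes\cdots\otimes b_j).
\end{equation}

\subsection{The greedy strands are optimal}

\begin{lemma}\label{l.ex}
If $\delta(x,y)<\delta(x,y')$, then for all letters $x'$ and $z$,
\[
h(x,y)+h(x',y')\ge h(x,y')+h(x',y),\qquad h(x,y)+h(y,z)\ge h(x,y')+h(y',z).
\]
The same inequalities hold for $h^\chi$.
\end{lemma}

\begin{proof}
The number $\eta=\delta(x,y')-\delta(x,y)>0$ is the length of a walk from $y$ to $y'$. Hence $\delta(x',y')\le\delta(x',y)+\eta$ and $\delta(y,z)\le\eta+\delta(y',z)$. Now apply \eqref{e.delta}. The terms involving $p$ and $\chi$ cancel.
\end{proof}

\begin{proposition}\label{p.greedy}
Let $b_0$ be a multiset of $s$ letters other than $\top,\bot$. Let $b_1,\dots,b_N$ be split rows of length at least $s$, with $|b_N|=s$. Form $s$ strands through $b_1,\dots,b_N$ by the rule of Algorithm~\ref{a.rows}, starting from the letters of $b_0$ in any order. Then their total value is $\Phi(b_0,\dots,b_N)$.
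\end{proposition}

\begin{proof}
Replacing two twins by $\top,\bot$ preserves $\chi$, so by \eqref{e.twist} we may use the weight $h^\chi$ throughout. For a pair of twins $t,t'$, put $K=\{\top,t,t',\bot\}$. The weight of a step between $K$ and a letter outside $K$ does not depend on the letter of $K$. For $x,y\in K$,
\begin{equation}\label{e.K}
h^\chi(x,y)=\begin{cases}1&\text{if $x=\top$, or $y=\bot$, or $\{x,y\}=\{t,t'\}$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\emph{The greedy value is at least $\Phi$.} We prove this by induction on $s$, allowing the rows to contain $\bot$ but not $\top$. Take an optimal system, and let $P$ be its strand with the same starting letter as the first greedy strand. We make $P$ agree with that strand, row by row, without lowering the value. Along the way we make the same replacements of twins as the algorithm. Deleting $P$ then leaves a system for the remaining letters, and the induction applies.

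Suppose that $P$ agrees with the greedy strand up to the letter $x$ in row $j-1$, and let $y$ be a letter of row $j$ nearest to $x$. Assume that $P$ uses a more distant letter $y'$. If some copy of $y$ is unused, replace $y'$ by $y$ in $P$. Otherwise, exchange the parts of $P$ and of a strand through $y$ from row $j$ on. By Lemma~\ref{l.ex}, the value does not decrease. If there is no tie, we are done with row $j$.

In case of a tie, $P$ now uses a twin $t$, the row contains $t'$, and $x\notin\{t,t'\}$. Replacing $t$ by $\top$ in $P$ keeps the weight of the incoming step and does not lower that of the outgoing step. If a copy of $t'$ is unused, we change it into $\bot$ and are done.

Otherwise a strand $Q$ uses $t'$. Let $j,\dots,l$ be the maximal run of rows along which $P$ and $Q$ both alternate between $t$ and $t'$. In these rows, replace the letters of $P$ by $\top$ and those of $Q$ by $\bot$. The algorithm makes the same replacements, since a strand at $\top$ meets a tie in a row containing $t$ and $t'$ but no $\top$. The steps inside the run keep weight $1$, and the two steps entering it do not lose weight. If $l<N$, at least one of the two steps leaving the run is not a step between twins, so it does not lose weight when it starts at $\bot$. After exchanging the continuations of $P$ and $Q$ if necessary, we let that step start at $\bot$ and the other at $\top$. The value has not decreased, and we continue with row $l+1$.

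\emph{The greedy value is at most $\Phi$.} Without forks this is clear, because the greedy strands form a system. Consider one fork. If there are two, apply the following argument to each in turn.

Let $S_j$ be the multiset of letters selected in row $j$. Suppose it contains $\tau_j$ letters $\top$ and $\beta_j$ letters $\bot$. Then $\beta_j\le\tau_j$, since a $\bot$ is created only when a $\top$ is selected. A \emph{lift} of $S_j$ is obtained by changing $\beta_j$ pairs $\top,\bot$ into $t,t'$, and each remaining $\top$ into either twin. Every lift is contained in the original row $b_j$, and $b_0$ and $b_N$ are the only lifts of $S_0$ and $S_N$.

The greedy steps form a perfect matching from $S_{j-1}$ to $S_j$. We claim that, for every lift of $S_j$, some lift of $S_{j-1}$ has a perfect matching to it of at least the same weight. Applying this for $j=N,\dots,1$ and joining the matchings produces the required system.

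Since $\delta(\top,\top)=0$, Lemma~\ref{l.ex} lets us assume that the matching has $\min(\tau_{j-1},\tau_j)$ steps $\top\to\top$. This is at least the number of steps $\bot\to\bot$. Pair each step $\bot\to\bot$ with a step $\top\to\top$, and replace the two by $t\to t'$ and $t'\to t$. By \eqref{e.K}, none of the following changes lowers the weight.
\begin{itemize}
\item Each remaining target $\bot$ is reached from a letter other than $\bot$. Change it into a twin giving the same weight, and change one target $\top$ into the other twin.
\item Change the remaining targets $\top$ into the twins prescribed by the given lift.
\item No target is now $\top$. Change each source $\top$ into a twin giving the same weight.
\item Pair each remaining source $\bot$ with a different one of these former sources $\top$, and change it into the opposite twin.
\end{itemize}
The sources now form a lift of $S_{j-1}$, which proves the claim.
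\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(a)}]
Fix $j$. The rows $b_1,\dots,b_j$ have length at least $s_j$. The first $s_j$ greedy strands, restricted to these rows, are those of Proposition~\ref{p.greedy} for $b_0=1^{s_j}$. Together with Proposition~\ref{p.max}, this gives
\[
F(1^{s_j}\otimes b_1\otimes\cdots\otimes b_j)=\kappa\sum_{k\le s_j}\sum_{l\le j}h\bigl(c_{l-1}(k),c_l(k)\bigr).
\]
Sum over $j$ and use \eqref{e.sum}. The term indexed by $(k,l)$ occurs for $l\le j\le s'_k$, so the sum is \eqref{e.charge}.
\end{proof}

\section{Energy and charge in types $A$ and $C$}\label{s.AC}

\subsection{Passing a column}

\begin{lemma}\label{l.col}
In type $A$, let $U\in B^{1,s}$ and $C\in B^{r,1}$. Pass the letters of $U$ through $C$ in any order, by the rule of Algorithm~\ref{a.cols}. Then the resulting letters form the row $U'$ with $\sigma(U\otimes C)=C'\otimes U'$, and the number of descents is $\bH(U,C)$.
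\end{lemma}

\begin{proof}
A \emph{gap} is a maximal circular interval of letters not in $C$. If a gap $G$ meets $U$, let $x_G$ be its first letter belonging to $U$, and let $y_G$ be the entry of $C$ following $G$. By induction on the number of strands, the letters added in $G$ form the interval from $x_G$ to the end of $G$, and the net effect on $U$ is to replace one copy of each $x_G$ by $y_G$. Call the result $U'$, and let $C'$ be obtained from $C$ by replacing each $y_G$ by $x_G$. There is one descent if $U$ has a letter larger than $\max C$, and none otherwise.

Row-insert the entries $c_r>\cdots>c_1$ of $C$ into $U$. The entry $c_r$ bumps the least letter of $U$ larger than $c_r$, if there is one. For $k<r$, the entry $c_k$ bumps $x_G$ if there is a gap $G$ between $c_k$ and $c_{k+1}$ that meets $U$, and it bumps $c_{k+1}$ otherwise. The bumped letters decrease, so they form a column below the first row.

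If $c_r$ bumps a letter, this column is $C'$ and the first row is $U'$. The shape is $(s,1^r)$, so $\bH=1$. Otherwise the whole first column is $C'$ and the rest of the first row is $U'$. The shape is $(s+1,1^{r-1})$, so $\bH=0$. In both cases $UC=C'U'$ in the plactic monoid.
\end{proof}

\subsection{Virtual crystals}
For $r=1$ or $s=1$, there is an embedding $\Psi$ of the type $C_n^{(1)}$ crystal $B^{r,s}$ into the type $A_{2n-1}^{(1)}$ crystal $B^{2n-r,s}\otimes B^{r,s}$ \cite{Ba,OSS1,OSS2}. It sends generators to generators. It turns $e_i$ into $e_ie_{2n-i}$ for $0<i<n$, and into $e_i^2$ for $i=0,n$. It extends factorwise to tensor products, commutes with $\sigma$, and multiplies $\bH$ by $2$.

On a column it is given by $\Psi(a)=(a^L)^\vee\otimes a^R$; see \cite[Proposition 2.2]{Ba} and \cite{ATT}. On a row it is given by $\Psi(U)=(U^L)^\vee\otimes U^R$. Here $U^L$ and $U^R$ arise from the split form by moving each odd letter to its lower, respectively upper, neighbor on the circle, and $(U^L)^\vee$ is the tableau with columns $\{x\}^\vee$ for $x\in U^L$. Let $e(U)$ be the number of letters $\es$ in the split form of $U$.

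\begin{lemma}\label{l.virt}
In type $C$, let $\sigma(1^s\otimes a)=a'\otimes U$, where $a$ is a tensor product of columns. Then
\[
U^R=\{c_0(1),\dots,c_0(s)\},\qquad \bH(1^s,a)=w_1+\cdots+w_s-\tfrac12e(U).
\]
\end{lemma}

\begin{proof}
Write $\Psi(1^s)=P\otimes Q$, so that $Q=1^s$, and note that $\Psi(a)=\hat a$. Let
\[
\sigma(Q\otimes\hat a)=z\otimes Q',\qquad \sigma(P\otimes z)=z'\otimes P'.
\]
Then $P'\otimes Q'=\Psi(U)$. By Lemma~\ref{l.col} and \eqref{e.add}, we get $U^R=Q'=\{c_0(1),\dots,c_0(s)\}$ and $\bH(Q,\hat a)=w_1+\cdots+w_s$. Also,
\begin{equation}\label{e.v1}
2\bH(1^s,a)=\bH(Q,\hat a)+\bH(P,z).
\end{equation}
Since $P$ and $Q$ are generators, $\sigma(P\otimes Q)=Q\otimes P$ and $\bH(P,Q)=0$. Expanding both sides of $\bH(P,Q\otimes\hat a)=\bH(P,z\otimes Q')$ by \eqref{e.add} gives
\begin{equation}\label{e.v2}
\bH(P,\hat a)=\bH(P,z)+\bH(P',Q').
\end{equation}

The diagram automorphism $i\mapsto-i\pmod{2n}$ preserves $\bH$ and sends $Q$ to $P$. Apply it to $\hat a$, and then restore the order of the factors by $R$-matrices. This composite map commutes with the operators $e_ie_{2n-i}$, $e_0^2$, $e_n^2$ and fixes the generator, so it fixes $\hat a$. Hence $\bH(P,\hat a)=\bH(Q,\hat a)$.

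On $B^{2n-1,s}\otimes B^{1,s}$, the function $\bH$ is the minimum of two numbers: the number of columns of the first factor that lack the letter $1$, and the number of letters $1$ in the second. Indeed, this minimum is constant on classical components, and it agrees with $\bH$ on highest weight elements. For $P'\otimes Q'$, the two numbers are the multiplicities of $\ol1$ in $U^L$ and of $1$ in $U^R$. A type $C$ split row does not contain both $1$ and $\ol1$, so the minimum is $e(U)$. The lemma now follows from \eqref{e.v1} and \eqref{e.v2}.
\end{proof}

\subsection{The conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(b)}]
The terms of \eqref{e.D} belonging to the columns add up to $-D(a)$, which equals $\charge(a)$ by \cite[Theorem 1.1]{LS}. Put $s=s_j$ and $\sigma(1^s\otimes a)=a'\otimes U$. As in \eqref{e.sum}, the term belonging to $b_j$ is $F(1^s\otimes a\otimes b_1\otimes\cdots\otimes b_j)$. By Lemma~\ref{l.F}, \eqref{e.add} and Proposition~\ref{p.max}, it equals
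\[
\bH(1^s,a)+\Phi(U,b_1,\dots,b_j).
\]
We claim that this is
\begin{equation}\label{e.last}
w_1+\cdots+w_s+\Phi\bigl(\{c_0(1),\dots,c_0(s)\},b_1,\dots,b_j\bigr).
\end{equation}
In type $A$ this follows from Lemma~\ref{l.col} and \eqref{e.add}. In type $C$, replacing an odd letter $x\ne\es$ by its upper neighbor does not change $h(x,y)$ for any $y$, while $h(\es,y)=h(1,y)+\frac12$. Hence
\[
\Phi(U,b_1,\dots,b_j)=\Phi(U^R,b_1,\dots,b_j)+\tfrac12e(U),
\]
and the claim follows from Lemma~\ref{l.virt}.

By Proposition~\ref{p.greedy}, the last term of \eqref{e.last} is $\sum_{k\le s}\sum_{l\le j}h(c_{l-1}(k),c_l(k))$. Summing over $j$ gives \eqref{e.mixed}.
\end{proof}

\section{Rectangles and open problems}\label{s.open}

\subsection{Rectangles}
In type $A$, the charges for rows and for columns have an obvious common generalization. For $b\in B^{r_1,s_1}\otimes\cdots\otimes B^{r_N,s_N}$ with $s_1\ge\cdots\ge s_N$, one would distribute the entries of the $j$-th factor into $s_j$ columns of height $r_j$. The $k$-th columns form a tensor product of columns for each $k$, and one would add the charges of these products. No rule for distributing the entries makes this correct.

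\begin{proposition}\label{p.rect}
In type $A_5^{(1)}$, let
\[
b=\begin{smallmatrix}2&2\\3&3\\6&6\end{smallmatrix}\otimes
\begin{smallmatrix}1&2\\3&4\\5&6\end{smallmatrix}\otimes
\begin{smallmatrix}2&2\\3&3\\5&5\end{smallmatrix}\otimes3\ \in\ (B^{3,2})^{\otimes3}\otimes B^{1,1}.
\]
Then $-D(b)=7$, whereas every distribution of the entries into columns has total charge at most $6$.
\end{proposition}

\begin{proof}
Call the three rectangles $T_1,T_2,T_3$. Listing rows from the top, we have
\[
T_1T_2=1224/2336/35/66,\qquad T_2T_3=1222/3335/45/56 .
\]
So $\bH(T_1,T_2)=\bH(T_2,T_3)=2$. When the last factor is moved to the left, it stays $3$ on passing $T_3$ and becomes $1$ on passing $T_2$. The three local energies it meets are $0$, $0$ and $1$. Thus $-D(b)=2+(2+2)+1=7$.

A distribution consists of $236\otimes A\otimes235\otimes3$ and $236\otimes A'\otimes235$, where $A$ and $A'$ are complementary triples in $\{1,\dots,6\}$. Its total charge is $g(A)+g(A')+w$, where
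\[
g(A)=2\bH(236,A)+\bH(A,235),
\]
and $w=1$ if $A\cap\{2,3\}=\emptyset$, while $w=0$ otherwise. For columns of equal height, $\bH(C,C')=\max_k\bigl(|C'\cap[1,k]|-|C\cap[1,k]|\bigr)$. This gives $g(A)\le3$ for every $A$, which settles the case $w=0$. If $w=1$, then $A$ is $145$, $146$, $156$ or $456$, and $g(A)+g(A')$ is $4$, $5$, $5$ or $4$, respectively.
\end{proof}

The proposition does not exclude a rule that alters the remaining entries as it proceeds, as Algorithm~\ref{a.rows} does at a tie. We do not know whether such a rule exists for all rectangles.

\subsection{Other orders and other types}
Like the theorem of \cite{LS}, Theorem~\ref{main} requires the factors to be in a fixed order. Other orders reduce to this one by $R$-matrices, which preserve $D$, but we have no direct rule for them. We also have not treated products containing both rows and columns outside types $A$ and $C$. Propositions~\ref{p.max} and~\ref{p.greedy} allow an arbitrary first row, so the rows in such a product present no further difficulty. What is missing is an analogue of Algorithm~\ref{a.cols} for the columns of the other types.

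\end{document}
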